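# Linearization coefficients of arbitrary orthogonal polynomials count weighted derangements

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the linearization coefficients $\mathcal L(P_{n_1}\cdots P_{n_p})$ of every sequence of orthogonal polynomials are generating functions for $(n_1,\dots,n_p)$-derangements, and also for inhomogeneous set partitions. Each object carries one explicit monomial in differences of recurrence coefficients, and this monomial refines its number of crossings. In particular we obtain a derangement formula for the Askey–Wilson polynomials. For the associated Al-Salam–Chihara polynomials we prove a product formula, which yields weights that can be read directly from the arc diagram. As applications we solve the open problem on $(q,y)$-Laguerre polynomials stated by Hwang, Kim, Oh and Yu, and we disprove and repair a conjecture of Drake.

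## 1. Introduction

Let $P_{-1}=0$, $P_0=1$ and
$$P_{n+1}=(x-b_n)P_n-\lambda_nP_{n-1}.\tag{1}$$
Let $\mathcal L$ be the linear functional with $\mathcal L(1)=1$ and $\mathcal L(P_n)=0$ for $n>0$. For a sequence $\mathbf n=(n_1,\dots,n_p)$ of positive integers with sum $N$, the *linearization coefficient* is
$$C(\mathbf n)=\mathcal L(P_{n_1}\cdots P_{n_p}).$$
Translating $x$ adds a constant to every $b_n$ and does not change $C(\mathbf n)$. We write $[a]=(1-q^a)/(1-q)$, and ${l\brack h}$ for the $q$-binomial coefficient.

Cut $\{1,\dots,N\}$ into consecutive *boxes* of sizes $n_1,\dots,n_p$. Arcs are written with their left end first.

* $\mathcal D(\mathbf n)$ is the set of *derangements*: permutations $\sigma$ such that $i$ and $\sigma(i)$ never lie in the same box. There is an *upper arc* $(i,\sigma(i))$ when $i<\sigma(i)$, and a *lower arc* $(\sigma(i),i)$ otherwise. The number of upper arcs is $\operatorname{wex}\sigma$. The statistic $\operatorname{cr}\sigma$ counts pairs of upper arcs $(i,j),(i',j')$ with $i<i'\le j<j'$, and pairs of lower arcs with $i<i'<j<j'$.
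* $\Pi(\mathbf n)$ is the set of *inhomogeneous partitions*: set partitions without singletons in which no block meets a box twice. Arcs join consecutive elements of a block, and $\operatorname{cr}\pi$ counts pairs of arcs with $i<i'<j<j'$. The perfect matchings in $\Pi(\mathbf n)$ form the set $\mathcal M(\mathbf n)$.

### Previous results

Formulas for $C(\mathbf n)$ as a sum over these objects have been found one family at a time. The classical cases are the Laguerre polynomials (Even–Gillis [EG], Foata–Zeilberger [FZ]), the Hermite polynomials (Azor–Gillis–Victor [AGV]) and the remaining Sheffer families (Zeng [Ze], Kim–Zeng [KZ]). There are $q$-analogues with weight $q^{\operatorname{cr}}$ for three families:

* $q$-Hermite, by Ismail, Stanton and Viennot [ISV];
* $q$-Charlier, by Anshelevich [An];
* $q$-Laguerre, by Kasraoui, Stanton and Zeng [KSZ].

A common method for verifying these formulas is given in [IKZ]. The $q$-Laguerre formula is proved by a sign-reversing involution in [HKOY].

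For general coefficients, Askey [As] and Szwarc [Sz] gave monotonicity conditions that imply $C(\mathbf n)\ge0$. De Médicis and Stanton [MS] explained these conditions by expressing products of three polynomials through weighted Motzkin paths. Their formulas do not involve derangements or crossings. To my knowledge, the following two cases of the derangement and matching problem have remained open.

**The $(q,y)$-Laguerre problem.** Pan and Zeng [PZ] studied the family
$$b_n=y[n+\alpha+1]+[n],\qquad \lambda_n=y[n][n+\alpha],\tag{2}$$
and proved that $C(\mathbf n)\in\mathbb N[y,q]$ for integers $\alpha\ge0$. For $\alpha=0$ it equals $\sum_{\sigma\in\mathcal D(\mathbf n)} y^{\operatorname{wex}\sigma}q^{\operatorname{cr}\sigma}$. For $q=1$ it equals $\sum_{\sigma\in\mathcal D(\mathbf n)} y^{\operatorname{wex}\sigma}(\alpha+1)^{\operatorname{cyc}\sigma}$, where $\operatorname{cyc}$ counts cycles. The problem in [HKOY, §5] is to find a common generalization.

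**The associated Hermite problem.** For $b_n=0$ and $\lambda_n=c+n-1$, Markett [Ma] evaluated the three-factor coefficients as ${}_3F_2$ series. Drake [Dr, §2] asked for an interpretation by inhomogeneous matchings and conjectured one.

### New results

After a translation, the coefficients of any sequence (1) over $\mathbb C$ can be written as
$$b_n=A_{n+1}+B_n\quad(n\ge0),\qquad \lambda_n=A_nB_n\quad (n\ge1),\tag{3}$$
with $B_0=0$. Indeed, translate so that no $P_n$ vanishes at $0$, and put $A_{n}=-P_{n}(0)/P_{n-1}(0)$ and $B_n=\lambda_n/A_n$ for $n\ge1$.

**Theorem A.** *Section 4 assigns to each $\sigma\in\mathcal D(\mathbf n)$ a monomial $\operatorname{wt}\sigma$ of degree $N$ in variables $u_1,u_2,\dots,v_1,v_2,\dots$ with the following properties.*

1. *If (3) holds with $A_n=u_1+\dots+u_n$ and $B_n=v_1+\dots+v_n$, then*
$$C(\mathbf n)=\sum_{\sigma\in\mathcal D(\mathbf n)}\operatorname{wt}\sigma .$$
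2. *At $u_j=yq^{j-1}$, $v_j=q^{j-1}$, we have $\operatorname{wt}\sigma=y^{\operatorname{wex}\sigma}q^{\operatorname{cr}\sigma}$ for every $\sigma$.*

**Theorem B.** *Section 5 assigns to each $\pi\in\Pi(\mathbf n)$ a monomial $\operatorname{wt}\pi$ in variables $\beta_1,\beta_2,\dots,\delta_1,\delta_2,\dots$ with the following properties.*

1. *If $b_n=b_0+\beta_1+\dots+\beta_n$ and $\lambda_n=\delta_1+\dots+\delta_n$, then*
$$C(\mathbf n)=\sum_{\pi\in\Pi(\mathbf n)}\operatorname{wt}\pi .$$
*If $b_n$ is constant, only $\pi\in\mathcal M(\mathbf n)$ contribute.*
2. *At $\beta_j=q^{j-1}$, $\delta_j=aq^{j-1}$, we have $\operatorname{wt}\pi=a^{\#\mathrm{blocks}(\pi)}q^{\operatorname{cr}\pi}$ for every $\pi$.*

So the theorems of [ISV], [An] and [KSZ] are term-by-term specializations of identities valid for all orthogonal polynomials. The recurrences behind Theorems A and B are those of [As] and [MS], and nonnegativity under monotonicity was already known. What is new is their realization on derangements and partitions, compatibly with crossings.

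These monomials are computed by a short algorithm. For one large family we obtain a second weighting that needs no algorithm. Let $(i,j)$ be an arc of $\sigma\in\mathcal D(\mathbf n)$, and let $I$ be the box containing $j$. Call the arc *special* if

* **(S1)** no arc $(i',j')$ of the same kind (upper or lower) has $i<i'<\min I$ and $j<j'$; and
* **(S2)** $j$ is among the first $l$ elements of $I$, where $l$ is the number of arcs of the opposite kind whose right end lies in $I$.

**Theorem C.** *Suppose (3) holds with $A_n=A_0+s[n]$ and $B_n=B_0+t[n]$, where $A_0,B_0,s,t,q$ are arbitrary. Give special upper arcs the weight $A_1$ and other upper arcs the weight $s$. Give special lower arcs the weight $B_1$ and other lower arcs the weight $t$. Then*
$$C(\mathbf n)=\sum_{\sigma\in\mathcal D(\mathbf n)}q^{\operatorname{cr}\sigma}\prod_{\text{arcs }e\text{ of }\sigma}\operatorname{weight}(e).$$

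The choice $A_n=-a^{-1}(1-abq^{n+c-1})$, $B_n=-a(1-q^{n+c})$ gives the associated Al-Salam–Chihara polynomials. For the family (2), with $\alpha$ arbitrary, Theorem C reads
$$C(\mathbf n)=\sum_{\sigma\in\mathcal D(\mathbf n)}y^{\operatorname{wex}\sigma}\,[\alpha+1]^{\operatorname{sp}\sigma}\,q^{\operatorname{cr}\sigma+\alpha(\operatorname{wex}\sigma-\operatorname{sp}\sigma)},$$
where $\operatorname{sp}\sigma$ is the number of special upper arcs. The next theorem gives a version that reduces to both known formulas term by term.

**Theorem D.** *Let $\alpha\ge0$ be an integer. For the family (2),*
$$C(\mathbf n)=\sum_{(\sigma,\kappa)}y^{\operatorname{wex}\sigma}q^{\operatorname{cr}(\sigma,\kappa)},$$
*where $\sigma\in\mathcal D(\mathbf n)$ and $\kappa$ colours each cycle of $\sigma$ with one of $0,1,\dots,\alpha$. The statistic $\operatorname{cr}(\sigma,\kappa)$, defined in (15), is a nonnegative integer and equals $\operatorname{cr}\sigma$ when $\alpha=0$.*

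Each $\sigma$ has $(\alpha+1)^{\operatorname{cyc}\sigma}$ colourings, so this solves the $(q,y)$-Laguerre problem. Corollary 7 solves the associated Hermite problem, and the calculation after it disproves Drake's conjecture.

## 2. Two moves on rook placements

Let $\mathcal R_k(m,n)$ be the set of placements of $k$ non-attacking rooks on a board with $m$ rows and $n$ columns. Rows are numbered downwards and columns from the left. A row or column is *empty* if it has no rook. For a placement $\rho$, let $|\rho|$ be its number of rooks, and let $\operatorname{inv}\rho$ be the number of pairs of the following three types:

1. a rook and an empty row above it;
2. a rook and another rook above it and to its right;
3. a rook and an empty column to its left.

This statistic is invariant under transposition. We define two moves on $\rho\in\mathcal R_k(m,n)$, where $n\ge1$. Each removes one column.

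**Peel.** If the first column is empty, delete it. If it has a rook in row $\ell$, delete that row and the first column. In this case the rook is *ejected with label $\ell$*.

**Turn** (defined when $m\ge n$). If the last column is empty, delete it and add an empty row at the bottom. Otherwise put
$$\ell=n+\#\{\text{empty rows above the rook in the last column}\},$$
and delete the last column with its rook, keeping all rows.

* If $\ell\le m$, the rook is *ejected with label $\ell$*.
* If $\ell>m$, add a row at the bottom with a rook in the $(\ell-m)$th empty column. Nothing is ejected.

**Lemma 1.** *Recording the label of any ejected rook, peel and turn are respectively bijections*
$$\mathcal R_k(m,n)\to\mathcal R_k(m,n-1)\ \sqcup\ \{1,\dots,m\}\times\mathcal R_{k-1}(m-1,n-1),$$
$$\mathcal R_k(m,n)\to\mathcal R_k(m+1,n-1)\ \sqcup\ \{n,\dots,m\}\times\mathcal R_{k-1}(m,n-1).$$
*They decrease $\operatorname{inv}$ by the following amounts.*

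| | no ejection | ejection with label $\ell$ |
|---|---|---|
| peel | $k$ | $\ell-1$ |
| turn | $0$ | $\ell-k$ |

*Proof.* Peel is clearly bijective. An empty first column forms a pair with each of the $k$ rooks. A rook at $(\ell,1)$ forms one pair, of type 1 or 2, for each row above it.

Turn sends the placements with empty last column bijectively to those with empty last row, preserving $\operatorname{inv}$.

Now fix $\rho'\in\mathcal R_{k-1}(m,n-1)$. It has $m-k+1$ empty rows and $n-k$ empty columns. Add a last column with a rook in the $(e+1)$st empty row, where $0\le e\le m-k$. This creates $e$ pairs of type 1 and $n-k$ pairs of type 3. Each rook below the new one exchanges a pair of type 1 for a pair of type 2. So $\operatorname{inv}$ increases by $\ell-k$, where $\ell=n+e$.

The number $\ell$ takes each value in $\{n,\dots,m+n-k\}$ once. The values $\ell\le m$ give the ejections. The values $\ell>m$ correspond to the $n-k$ ways of adding an occupied last row to $\rho'$. By the transposed calculation, adding that row increases $\operatorname{inv}$ by $(m-k+1)+(\ell-m-1)=\ell-k$. So turn preserves $\operatorname{inv}$ in this case. ∎

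Put $r_k(m,n)=\sum_{\rho\in\mathcal R_k(m,n)}q^{\operatorname{inv}\rho}$, with value $0$ unless $0\le k\le\min(m,n)$. Lemma 1 gives
$$r_k(m,n+1)=q^kr_k(m,n)+[m]\,r_{k-1}(m-1,n)\qquad(m,n\ge0),\tag{4}$$
$$r_k(m,n+1)-r_k(m+1,n)=q^{-k}\big([m+1]-[n+1]\big)\,r_{k-1}(m,n)\qquad(m>n\ge0).\tag{5}$$
Up to normalization, the $r_k$ are the Garsia–Remmel $q$-rook numbers [GR] of a rectangle, and (4) is standard.

## 3. Cutting arc diagrams into boxes

Let $I$ be a box of size $n$. An arc $(i,j)$ *enters* $I$ if $i<\min I\le j$. A set of $m$ entering arcs of one kind defines a placement on an $m\times n$ board. The rows are these arcs, in decreasing order of left end. The columns are the elements of $I$. An arc with right end $j\in I$ gives a rook in column $j$.

**Derangements.** Equally many upper and lower arcs enter $I$, say $m$ of each. They define placements $U_I$ and $V_I$ respectively. We call $(U_I,V_I)$ the *local datum* at $I$.

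An element of $I$ is the left end of an upper arc exactly when its column in $V_I$ is empty. It is the left end of a lower arc exactly when its column in $U_I$ is empty. So the number of arcs of each kind entering the next box is
$$m'=m+n-|U_I|-|V_I|.$$

**Partitions.** The $m$ entering arcs define one placement $\rho_I$. Read its occupied columns from left to right, writing $\mathsf C$ if the element is the largest in its block and $\mathsf T$ otherwise. This gives a word $w_I$, and the local datum is $(\rho_I,w_I)$.

The left ends of arcs in $I$ correspond to the empty columns and the letters $\mathsf T$. Hence
$$m'=m+n-2\,\#\mathsf C-\#\mathsf T.$$

In both cases, any local datum of the right size tells us how to extend the diagram across the next box. So $\mathcal D(\mathbf n)$ and $\Pi(\mathbf n)$ are in bijection with the sequences of local data in which the first $m$ is $0$, each $m'$ is the next $m$, and the last $m'$ is $0$.

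Multiplying by $P_{n_1},P_{n_2},\dots$ in succession and then applying $\mathcal L$ gives the following.

**Lemma 2.** *Suppose local data $D$ are weighted so that, for all $m,n$,*
$$P_mP_n=\sum_{D\text{ of size }m\times n}\operatorname{wt}(D)\,P_{m'(D)}.\tag{6}$$
*Then $C(\mathbf n)$ is the sum over $\mathcal D(\mathbf n)$, respectively $\Pi(\mathbf n)$, of the product of the local weights.* ∎

Crossings also decompose over the boxes. For a word $w$ of length $k$, put $\theta(w)=\sum_{i:\,w_i=\mathsf T}(k-i)$. We use $\binom a2=a(a-1)/2$ for all integers $a$.

**Lemma 3.** *We have*
$$\operatorname{cr}\pi=\sum_I\big(\operatorname{inv}\rho_I+\theta(w_I)\big),\qquad
\operatorname{cr}\sigma=\sum_I\left(\operatorname{inv}U_I+\operatorname{inv}V_I+\binom{|U_I|-|V_I|+1}{2}\right).$$

*Proof.* Charge a crossing $(i,j),(i',j')$ with $i<i'$ to the box $I$ containing $j$. Then $(i,j)$ is a rook. The crossings with $i'<\min I$ are exactly the pairs of types 1 and 2. It remains to count those with $i'\in I$, for which $j<j'$ is automatic.

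For a partition, $i'$ is either an empty column or a letter $\mathsf T$ to the left of $j$. These give the pairs of type 3 and $\theta(w_I)$.

For a derangement, renumber $I$ as $1,\dots,n$. Let $X$ and $Y$ be the sets of occupied columns of $U_I$ and $V_I$, of sizes $k$ and $l$. The remaining crossings number
$$\#\{i'\le j:\ i'\notin Y,\ j\in X\}+\#\{i'<j:\ i'\notin X,\ j\in Y\}=\sum_{j\in X}j+\sum_{j\in Y}(j-1)-kl.$$
The pairs of type 3 number $\sum_{j\in X}j-\binom{k+1}2$ in $U_I$ and $\sum_{j\in Y}(j-1)-\binom l2$ in $V_I$. The difference is $\binom{k+1}2+\binom l2-kl=\binom{k-l+1}2$. ∎

## 4. The derangement formula

**The weight.** Let $(U,V)$ be a pair of placements of size $m\times n$. If $m<n$, first transpose both. Then make moves on $V,U,V,U,\dots$ alternately, until no columns remain, according to this rule:

> The first move is a peel. A later move is a peel if the preceding move ejected a rook, and a turn otherwise.

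A rook ejected from $U$ with label $\ell$ contributes $u_\ell$ if the move was a peel, and $u_{\ell+1}$ if it was a turn. Rooks ejected from $V$ contribute $v_\ell$ or $v_{\ell+1}$ in the same way. Let $\operatorname{wt}(U,V)$ be the product of the contributions, and put
$$\operatorname{wt}\sigma=\prod_I\operatorname{wt}(U_I,V_I).$$
Both moves preserve the inequality "rows $\ge$ columns", so the procedure is well defined.

**Example.** Take $\mathbf n=(2,2,2)$ and $\sigma=465231$. The first box contributes $1$. In the middle box, $U=\{(2,2)\}$ and $V=\{(1,2)\}$, and the moves are as follows.

1. Peeling $V$ ejects nothing.
2. Turning $U$ moves its rook to $(3,1)$.
3. Turning $V$ ejects its rook with label $1$, giving $v_2$.
4. Peeling $U$ gives $u_3$.

The last box gives $u_1^2v_1^2$. So $\operatorname{wt}\sigma=u_1^2u_3v_1^2v_2$, in agreement with $\operatorname{wex}\sigma=\operatorname{cr}\sigma=3$.

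*Proof of Theorem A(1).* By Lemma 2 and transposition, it suffices to prove (6) for $m\ge n$. Put $\gamma_{2j-1}=A_j$ and $\gamma_{2j}=B_j$.

For $M\ge K\ge0$, a *state of type $(M,K)$* is a pair $(U,V)$ in which $U$ has size $\lceil M/2\rceil\times\lceil K/2\rceil$ and $V$ has size $\lfloor M/2\rfloor\times\lfloor K/2\rfloor$. In such a state with $K>0$, move on $V$ if $K$ is even and on $U$ if $K$ is odd. Peel if $M\equiv K\pmod 2$, and turn otherwise. By Lemma 1 the outcomes are as follows.

| move | new type | contribution, summed over labels |
|---|---|---|
| peel, no ejection | $(M,K-1)$ | $1$ |
| peel, ejection | $(M-1,K-1)$ | $\gamma_M$ |
| turn, no ejection | $(M+1,K-1)$ | $1$ |
| turn, ejection | $(M,K-1)$ | $\gamma_{M+1}-\gamma_K$ |

The two parities agree after a move exactly when it ejects a rook. So, starting from type $(2m,2n)$, this is the procedure defining $\operatorname{wt}$. Let
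$$F(M,K)=\sum_{(U,V)\text{ of type }(M,K)}\operatorname{wt}(U,V)\,P_{\lceil (M+K)/2\rceil-|U|-|V|},$$
where the weight of a state is the product of all its later contributions. No move changes the subscript of $P$. Hence $F(M,0)=P_{\lceil M/2\rceil}$, and for $K\ge1$ Lemma 1 gives
$$F(M,K)=\begin{cases}F(M,K-1)+\gamma_MF(M-1,K-1),&M\equiv K,\\ F(M+1,K-1)+(\gamma_{M+1}-\gamma_K)F(M,K-1),&M\not\equiv K.\end{cases}\tag{7}$$

To solve this recurrence, put $x=z^2$ and define $S_{-1}=0$, $S_0=1$, $S_{j+1}=zS_j-\gamma_jS_{j-1}$. Applying this relation twice and using (3) shows that $S_{2j}=P_j$. Define
$$G(M,K)=\begin{cases}S_MS_K,&M\equiv K,\\ S_MS_{K+1}-\gamma_MS_{M-1}S_K=S_{M+1}S_K-\gamma_KS_MS_{K-1},&M\not\equiv K.\end{cases}$$
The two expressions in the second line agree, as one sees by expanding $zS_MS_K$ in two ways.

If $M\equiv K$, the first expression for $G(M,K-1)$ shows that $G$ satisfies (7). If $M\not\equiv K$, subtracting
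$$G(M+1,K-1)=S_{M+1}S_K-\gamma_{M+1}S_MS_{K-1}$$
from the second expression for $G(M,K)$ shows the same. Also $G(M,0)=P_{\lceil M/2\rceil}$. By induction on $K$ we get $F=G$. In particular $F(2m,2n)=P_mP_n$, which is (6). ∎

*Proof of Theorem A(2).* Each upper arc contributes exactly one factor $u_j$, which accounts for the power of $y$.

In any state, let $a$ be the number of rooks on the board about to move, and $b$ the number on the other board. Put
$$\Psi=\operatorname{inv}U+\operatorname{inv}V+\binom{a-b}2+\begin{cases}0&\text{if the next move is a peel,}\\ a&\text{if it is a turn.}\end{cases}$$
A move replaces $(a,b)$ by $(b,a-1)$ if it ejects a rook, and by $(b,a)$ otherwise. We have
$$\binom{b-a+1}2=\binom{a-b}2,\qquad \binom{b-a}2+b=\binom{a-b}2+a.$$
With Lemma 1, these identities show that a move without ejection leaves $\Psi$ unchanged. An ejecting peel lowers $\Psi$ by $\ell-1$. An ejecting turn lowers it by $(\ell-a)+a=\ell$.

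So each factor $u_j$ or $v_j$ lowers $\Psi$ by $j-1$, and $\Psi=0$ at the end. Initially $\Psi$ is the summand for this box in Lemma 3. Summing over the boxes gives $\operatorname{cr}\sigma$. ∎

**Corollary 4 (Askey–Wilson).** *Let $P_n$ be the Askey–Wilson polynomials with parameters $a,b,c,d,q$, monic in $2\cos\vartheta$, and put $e=abcd$. Then $C(\mathbf n)=\sum_{\sigma\in\mathcal D(\mathbf n)}\operatorname{wt}\sigma$ with $u_j=A_j-A_{j-1}$ and $v_j=B_j-B_{j-1}$, where $A_0=B_0=0$ and*
$$A_{n+1}=-\frac{(1-abq^n)(1-acq^n)(1-adq^n)(1-eq^{n-1})}{a(1-eq^{2n-1})(1-eq^{2n})},$$
$$B_n=-\frac{a(1-q^n)(1-bcq^{n-1})(1-bdq^{n-1})(1-cdq^{n-1})}{(1-eq^{2n-2})(1-eq^{2n-1})}.$$
*If $0<q<1$ and $a,b,c,d\in(-1,0)$, every derangement has positive weight.*

*Proof.* The recurrence in [KLS, §14.1] is (3) in the variable $2\cos\vartheta-a-a^{-1}$, so Theorem A applies. In $A_1$ the common factor $1-e/q$ is cancelled.

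In the stated range, $A_1,B_1>0$, and $g(z)=(1-qz)/(1-z)$ is positive and strictly increasing on $[0,1)$. Comparing arguments factor by factor gives
$$\frac{A_{n+2}}{A_{n+1}}=\frac{g(eq^{n-1})\,g(abq^n)\,g(acq^n)\,g(adq^n)}{g(eq^{2n-1})\,g(eq^{2n})^2\,g(eq^{2n+1})}>1\qquad(n\ge0),$$
$$\frac{B_{n+1}}{B_n}=\frac{g(bcq^{n-1})\,g(bdq^{n-1})\,g(cdq^{n-1})\,g(q^n)}{g(eq^{2n-2})\,g(eq^{2n-1})^2\,g(eq^{2n})}>1\qquad(n\ge1).$$
For $n=0$ the two factors $g(e/q)$ are omitted. So all $u_j$ and $v_j$ are positive. ∎

## 5. The partition formula

**The weight.** Let $(\rho,w)$ be a local datum of size $m\times n$. Transpose $\rho$ if $m<n$. Read $w$ from left to right and eject one rook for each letter.

* For $\mathsf T$, turn repeatedly until a rook is ejected. If its label is $\ell$, it contributes $\beta_\ell$.
* For $\mathsf C$, peel once. If this ejects a rook with label $\ell$, it contributes $\delta_\ell$. Otherwise turn repeatedly until a rook is ejected. If its label is $\ell$, it contributes $\delta_{\ell+1}$.

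Each step terminates, because a turn without ejection removes a column and keeps all the rooks. Let $\operatorname{wt}(\rho,w)$ be the product of the contributions, and put $\operatorname{wt}\pi=\prod_I\operatorname{wt}(\rho_I,w_I)$.

*Proof of Theorem B.* For $m\ge n$, let $F(m,n)$ be the right side of (6). Then $F(m,0)=P_m$. For $n\ge1$, classify the data by the first letter of $w$, if there is one, and by the number $j$ of non-ejecting turns before the first ejection. Lemma 1 gives
$$\begin{aligned}F(m,n)={}&P_{m+n}+\sum_{j=0}^{n-1}(b_{m+j}-b_{n-j-1})F(m+j,n-j-1)\\&+\lambda_mF(m-1,n-1)+\sum_{j=0}^{n-2}(\lambda_{m+j+1}-\lambda_{n-j-1})F(m+j,n-j-2).\end{aligned}\tag{8}$$
Expanding $xP_mP_n$ in two ways gives the identity used by Askey [As]:
$$P_mP_{n+1}-P_{m+1}P_n=(b_m-b_n)P_mP_n+\lambda_mP_{m-1}P_n-\lambda_nP_mP_{n-1}.\tag{9}$$
Replace $(m,n)$ in (9) by $(m+j,n-j-1)$ and sum over $0\le j<n$. The left side telescopes, and we find that $P_mP_n$ satisfies (8). By induction on $n$, $F(m,n)=P_mP_n$. Lemma 2 now gives the formula in part 1. If every $\beta_j$ is zero, only partitions with no letter $\mathsf T$ contribute, and these are the matchings.

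For part 2, each block gives one letter $\mathsf C$ and hence one factor $\delta_j$. Suppose $k$ rooks remain. Process and delete the first remaining letter. By Lemma 1, $\operatorname{inv}\rho+\theta(w)$ decreases by

* $(\ell-k)+(k-1)=\ell-1$ when the contribution is $\beta_\ell$;
* $\ell-1$ when a peel contributes $\delta_\ell$;
* $k+(\ell-k)=\ell$ when a turn contributes $\delta_{\ell+1}$.

In each case the decrease is the subscript minus one. Lemma 3 completes the proof. ∎

## 6. Associated Al-Salam–Chihara polynomials

Assume the hypotheses of Theorem C, and treat the parameters as indeterminates. For $k,l\ge0$ define
$$R^l_k(m,n)=\sum_{h=0}^{\min(k,l)}{l\brack h}A_0A_1\cdots A_{h-1}\,s^{k-h}\,r_{k-h}(m-h,n-h),\tag{10}$$
and put $R^l_{-1}=0$. This is symmetric in $m$ and $n$, and it vanishes unless $k\le\min(m,n)$. Define $\widetilde R^l_k$ in the same way with $B,t$ in place of $A,s$.

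**Lemma 5.** *Let $m,n\ge0$.*

(a) *If $1\le l\le n+1$, then*
$$R^l_k(m,n+1)=q^kR^{l-1}_k(m,n)+A_mR^{l-1}_{k-1}(m-1,n).$$

(b) *If $m>n\ge\min(k,l)$, then*
$$R^l_k(m,n+1)-R^l_k(m+1,n)=q^{-k}(A_{m+1}-A_{n+1})R^l_{k-1}(m,n).$$

(c) *Call a rook $l$-special if it lies in the first $l$ columns and every row above it has a rook in an earlier column. Let $\operatorname{sp}_l\rho$ be the number of such rooks. If $l\le n$, then*
$$R^l_k(m,n)=\sum_{\rho\in\mathcal R_k(m,n)}q^{\operatorname{inv}\rho}A_1^{\operatorname{sp}_l\rho}s^{k-\operatorname{sp}_l\rho}.$$

*Proof.* (a) Put $T_h=A_0\cdots A_{h-1}s^{k-h}r_{k-h}(m-h,n+1-h)$. Expand the right side by (10). Only terms with $h\le l-1\le n$ and $h\le m$ can be nonzero. In the $h$th term write $A_m=A_h+sq^h[m-h]$.

The part containing $A_h$ is ${l-1\brack h}T_{h+1}$. By (4), the other part and the $h$th term of $q^kR_k^{l-1}(m,n)$ add up to $q^h{l-1\brack h}T_h$. Now use ${l\brack h}=q^h{l-1\brack h}+{l-1\brack h-1}$.

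(b) Apply (5) to each term of (10), using
$$sq^{h}\big([m-h+1]-[n-h+1]\big)=A_{m+1}-A_{n+1}.$$

(c) The case $l=0$ is clear. For $l\ge1$, peel. A rook in the first column is $l$-special exactly when it is in the first row, and $A_1+s(q+\dots+q^{m-1})=A_m$ for $m\ge1$. Any other rook is $l$-special exactly when it is $(l-1)$-special after the peel. So the sum satisfies (a), and induction on $l$ applies. ∎

**Theorem 6 (product formula).** *Under the hypotheses of Theorem C,*
$$P_mP_n=\sum_{k,l\ge0}q^{\binom{k-l+1}2}\,R^l_k(m,n)\,\widetilde R^k_l(m,n)\,P_{m+n-k-l}.\tag{11}$$

For the non-associated Al-Salam–Chihara polynomials, a double-sum formula was derived from the Askey–Wilson integral in [KSZ, Theorem 1].

*Proof.* Write $c_{k,l}(m,n)$ for the coefficient displayed in (11), with value $0$ if $k<0$ or $l<0$. By symmetry we may assume $m\ge n$. We use induction on $n$, the case $n=0$ being clear. By (9), it suffices to prove the following for $m>n\ge0$:
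$$\begin{aligned}c_{k,l}(m,n+1)-c_{k,l}(m+1,n)={}&(A_{m+1}-A_{n+1})\,c_{k-1,l}(m,n)+(B_m-B_n)\,c_{k,l-1}(m,n)\\&+A_mB_m\,c_{k-1,l-1}(m-1,n)-A_nB_n\,c_{k-1,l-1}(m,n-1).\end{aligned}\tag{12}$$

We first treat the boundary cases.

* If $\max(k,l)>n+1$, every term vanishes.
* If $k=l=n+1$, only $c_{k,l}(m,n+1)$ and the term with $A_mB_m$ survive. They agree by Lemma 5(a).
* If $l=0$, then (12) is Lemma 5(b), because $\binom{k+1}2-k=\binom k2$.
* If $k=0$, then (12) is Lemma 5(b) for $\widetilde R$, because $B_{m+1}-B_{n+1}=q(B_m-B_n)$ and $\binom{1-l}2+1-l=\binom{2-l}2$.

In the remaining case, $1\le k,l\le n+1$ and $\min(k,l)\le n$. Put
$$X=R^l_{k-1}(m,n),\qquad Y=R^{l-1}_k(m,n),$$
$$E=A_mR^{l-1}_{k-1}(m-1,n),\qquad H=A_nR^{l-1}_{k-1}(m,n-1).$$
Define $\widetilde X,\widetilde Y,\widetilde E,\widetilde H$ by replacing $R,A$ with $\widetilde R,B$ and exchanging $k$ and $l$. Lemma 5(a) and its transpose give
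$$R^l_k(m,n+1)=q^kY+E,\qquad R^l_k(m+1,n)=q^kY+H,$$
and likewise for $\widetilde R$. Lemma 5(b) then gives
$$E-H=q^{-k}(A_{m+1}-A_{n+1})X,\qquad \widetilde E-\widetilde H=q^{1-l}(B_m-B_n)\widetilde X.$$
Let $d=k-l$. The left side of (12), divided by $q^{\binom{d+1}2}$, equals
$$\begin{aligned}&(q^kY+E)(q^l\widetilde Y+\widetilde E)-(q^kY+H)(q^l\widetilde Y+\widetilde H)\\&\qquad=q^{-d}(A_{m+1}-A_{n+1})X\widetilde Y+q^{d+1}(B_m-B_n)Y\widetilde X+E\widetilde E-H\widetilde H.\end{aligned}$$
Since $c_{k-1,l}(m,n)=q^{\binom d2}X\widetilde Y$ and $c_{k,l-1}(m,n)=q^{\binom{d+2}2}Y\widetilde X$, this is the right side of (12) divided by the same power of $q$. ∎

*Proof of Theorem C.* By Lemma 5(c), formula (11) is an expansion of the form (6) over pairs $(U,V)$ with $|U|=k$ and $|V|=l$. The $l$-special rooks of $U_I$ are exactly the special upper arcs ending in $I$. The $k$-special rooks of $V_I$ are exactly the special lower arcs ending in $I$. By Lemma 3, the powers of $q$ multiply to $q^{\operatorname{cr}\sigma}$. Apply Lemma 2. ∎

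For a matching in $\mathcal M(\mathbf n)$, call an arc *special* if it satisfies (S1) and (S2), where all arcs are of one kind and $l$ is the number of arcs ending in its box $I$. Let $\operatorname{sp}\pi$ be the number of special arcs.

**Corollary 7 (associated $q$-Hermite polynomials).** *If $b_n=0$ and $\lambda_n=c+q[n-1]$, then*
$$C(\mathbf n)=\sum_{\pi\in\mathcal M(\mathbf n)}c^{\operatorname{sp}\pi}q^{\operatorname{cr}\pi}.\tag{13}$$

*Proof.* Put $A_n=c-1+[n]$, so that $\lambda_n=A_n$. Apply Theorem 6 to the sequence $\varepsilon A_n$ and the constant sequence $B_n=\varepsilon^{-1}$. After a translation, the recurrence coefficients are $\varepsilon A_{n+1}$ and $A_n$.

Here $t=0$, so $\widetilde R^k_l(m,n)={k\brack l}\varepsilon^{-l}$ whenever $k\le\min(m,n)$. The $(k,l)$ term of (11) therefore vanishes for $l>k$, and otherwise carries the factor $\varepsilon^{k-l}$. Setting $\varepsilon=0$ gives
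$$P_mP_n=\sum_kR^k_k(m,n)\,P_{m+n-2k},\tag{14}$$
where $R$ is formed with $A_1=c$ and $s=1$. Now apply Lemmas 5(c), 2 and 3, giving weight $0$ to words containing $\mathsf T$. ∎

**Drake's conjecture.** Take $q=1$. Drake [Dr, §2] conjectured that, for $n_1\le\dots\le n_p$, formula (13) holds with the weight $c$ placed on each arc that is not crossed from the right. This fails for $\mathbf n=(4,4,4)$.

Under both weightings, the arcs ending in the last box contribute $c(c+1)(c+2)(c+3)$. By (14), the correct contribution of the middle box is
$$R^2_2(4,4)=72+18(c-1)+(c-1)c=c^2+17c+54.$$
Under Drake's weighting, an arc ending in the middle box has weight $1$ whenever an earlier element of that box starts an arc. Two arcs end in the middle box.

* Ending positions $\{1,2\}$ give $(c+3)(c+2)$.
* Positions $\{1,3\}$ and $\{1,4\}$ give $3(c+3)$ each.
* The other three pairs of positions give $12$ each.

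The total is $c^2+11c+60$, which differs from the correct value unless $c=1$.

## 7. Crossings and cycles together

Fix an integer $\alpha\ge0$. Let $\sigma\in\mathcal D(\mathbf n)$, and let $\kappa$ colour its cycles with $0,\dots,\alpha$. Write $\kappa(j)$ for the colour of the cycle containing $j$. A cycle *closes in* the box containing its largest element. For each box $I$ define the following.

* $J_I$ is the set of $j\in I$ whose cycle closes in $I$ and has colour less than $\alpha$.
* $\tau_I$ is the permutation of $J_I$ that sends $j$ to the next element of its cycle lying in $I$.
* $U_I^\circ$ is obtained from $U_I$ by deleting the columns in $J_I$, all of which are occupied, and the rows of their rooks.
* $W_I$ is the following word. List the elements $j\in J_I$ in increasing lexicographic order of $(\kappa(j),j)$, and replace each $j$ by $\tau_I(j)$. Then append, in increasing order, the elements $j\in I\setminus J_I$ with $\sigma(j)<j$.

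Let $\operatorname{inv}W_I$ be the usual number of inversions of this word, and set
$$\operatorname{cr}(\sigma,\kappa)=\operatorname{cr}\sigma+\sum_I\Big(\operatorname{inv}W_I+\operatorname{inv}U^\circ_I-\operatorname{inv}U_I+\alpha\,|U_I^\circ|+\sum_{j\in J_I}\kappa(j)\Big).\tag{15}$$
This is nonnegative by Lemma 3. If $\alpha=0$, then $J_I=\emptyset$, $U_I^\circ=U_I$ and $W_I$ is increasing, so $\operatorname{cr}(\sigma,\kappa)=\operatorname{cr}\sigma$.

*Proof of Theorem D.* The family (2) is the case $A_n=y[\alpha+n]$, $s=yq^\alpha$, $B_n=[n]$, $t=1$ of Theorem 6. Since $B_0=0$, we have $\widetilde R^k_l=r_l$.

Build $(\sigma,\kappa)$ one box at a time, colouring each cycle when it closes. By Lemma 3, the weight $y^{\operatorname{wex}\sigma}q^{\operatorname{cr}(\sigma,\kappa)}$ is the product over the boxes of
$$q^{\binom{k-l+1}2+\operatorname{inv}V}\cdot y^kq^{\operatorname{inv}W+\operatorname{inv}U^\circ+\alpha|U^\circ|+\sum_{j\in J}\kappa(j)},\qquad k=|U|,\quad l=|V|.\tag{16}$$

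Fix all choices made before a box $I$ of size $n$, and suppose $m$ arcs of each kind enter $I$. The points before $I$ form closed cycles and $m$ directed paths, some of which may be single points. Each path runs from the left end of an entering lower arc to the left end of an entering upper arc.

Fix also $V\in\mathcal R_l(m,n)$, and let $Y$ be its set of occupied columns. From $j\in Y$, follow its lower arc and then the path that begins there. This leads to an entering upper arc, that is, to a row $f(j)$ of $U$. The map $f$ is injective. The cycles closing in $I$ correspond to the cycles of the partial map that sends $j$ to $j'$ when $U$ has a rook at $(f(j),j')$.

Hence choosing $U\in\mathcal R_k(m,n)$ and colouring the cycles that close in $I$ is equivalent to choosing:

1. a subset $J\subseteq Y$, of some size $h$, and a permutation $\tau$ of $J$ with cycles coloured by $0,\dots,\alpha-1$;
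2. an arbitrary placement $U^\circ\in\mathcal R_{k-h}(m-h,n-h)$ in the rows outside $f(J)$ and the columns outside $J$.

The placement $U$ consists of $U^\circ$ and the rooks $(f(j),\tau(j))$ for $j\in J$. Cycles closed by $U^\circ$ receive the colour $\alpha$.

We encode the first choice as Pan and Zeng encode coloured permutations [PZ, §3]: by the first $h$ letters of $W$ together with the weakly increasing sequence of their colours. Every word of $h$ distinct letters of $Y$, paired with any weakly increasing sequence of $h$ colours below $\alpha$, arises exactly once. Indeed, the letters of one colour form the one-line notation of $\tau$ on that colour class.

The words contribute $[l][l-1]\cdots[l-h+1]$ to the sum of $q^{\operatorname{inv}W}$. The colour sequences contribute $[\alpha][\alpha+1]\cdots[\alpha+h-1]/([1][2]\cdots[h])$. So the second factor of (16) sums to
$$\sum_h{l\brack h}\,y^h[\alpha][\alpha+1]\cdots[\alpha+h-1]\,(yq^\alpha)^{k-h}\,r_{k-h}(m-h,n-h)=R^l_k(m,n).$$
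This does not depend on $V$ or on the earlier choices. Summing over $V$, the total weight of the extensions across $I$ with given $k$ and $l$ is
$$q^{\binom{k-l+1}2}R^l_k(m,n)\,r_l(m,n),$$
which is the coefficient in (11). Iterating over the boxes and applying $\mathcal L$, as in Lemma 2, proves the theorem. ∎
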